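\documentclass{llncs}
\usepackage[margin=1.18in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Oligarchy and the Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tolls make selfish routing efficient, and they are known to increase inequality. The standard remedy is to refund the revenue, and it works if the designer can see everybody's income. Does it work when incomes are private?

We show that in the long run it does not. We iterate the income model of Gemici, Koutsoupias, Monnot, Papadimitriou and Piliouras. In every round the designer may choose any anonymous incentive compatible mechanism, using tolls, refunds, lotteries and waiting. Consider any symmetric congestion game in which traffic ought to be split, and any regular initial distribution, however equal. We prove that if the price of anarchy tends to one and there is no deficit, then the Gini coefficient tends to one. The result is robust to small inefficiencies and small outside subsidies. Next, we determine the least long-run inequality compatible with any sustained gain from pricing, by a bound that is sharp for small stakes. It equals $1/2$ for shifted exponential incomes, and $(1+G)/2$ for Pareto incomes with Gini coefficient $G$. Finally, we characterize the distributions for which refunds fail already in a single round. They include all Pareto distributions, and this failure extends to asymmetric games in which trips are independent of income.
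\end{abstract}

\section{Introduction}
Whether a society must accept inequality in exchange for efficiency is an old question in economics. The textbook answer separates the two: let prices allocate what is scarce, and use the proceeds to repair the distribution. Algorithmic game theory has developed the first half of this advice in great detail. The price of anarchy measures what selfish behavior wastes \cite{KP,RT}, and in congestion games tolls remove the waste \cite{CDR,FJM}.

Gemici et al.\ \cite{GKMPP} asked whether such optimal mechanisms entrench or exacerbate inequality. In their model an agent values time in proportion to her income, and the cost of travel is deducted from that income. Their Iniquity Theorem says that tolls raise the Gini coefficient when the revenue is not returned. They suggested that redistribution might reverse the effect. Jalota et al.\ \cite{Jalota} confirmed this for a designer who knows each agent's income, and left the case of incomplete information open.

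{\em We answer the question for private incomes, and for all anonymous mechanisms at once.} The answer depends on following the income distribution over time, because a single round can point in the wrong direction.

\paragraph{Example: Pigou's network with refunds.}
Take two links with latencies $1$ and $c$, where $c$ is the load, and incomes uniform on $[0,1]$. In each round, charge the toll that splits the traffic evenly and return all revenue in equal shares. At first the policy looks like a success: for small stakes the Gini coefficient falls from $1/3$ to about $0.30$. Then it turns around and converges to $2/3$. It converges to $2/3$ even if incomes start out uniform on $[1000,1001]$ (Section~\ref{sec:pigou}). Could a cleverer mechanism avoid this?

\medskip\noindent{\bf Our contributions.}
In Section~\ref{sec:main} we prove the Oligarchy Theorem (Theorem~\ref{thm:main}). In every nontrivial symmetric congestion game, optimal mechanisms drive the Gini coefficient to one, whatever they do with their revenue. A vanishing fraction of the population ends up with nearly all the income. Optimality here means Pareto optimality, that is, minimizing the total income lost to travel. The theorem is also a trade-off: to keep the Gini coefficient below $1-\eps$, a self-financing designer must accept, infinitely often, a price of anarchy above $1+\delta$ for a fixed $\delta>0$. A designer who sees incomes can instead be exactly optimal forever without changing the Gini coefficient at all.

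In Section~\ref{sec:barrier} we drop optimality and let the game change from round to round. Either the total gain ever obtained from pricing, compared with lotteries, is finite, or the long-run Gini coefficient is at least an explicit constant of the initial distribution (Theorem~\ref{thm:barrier}). The constant is best possible for small stakes.

In Section~\ref{sec:one} we return to a single round. We characterize the distributions for which the Iniquity Theorem survives every self-financing refund scheme (Theorem~\ref{thm:one}). This result involves no compounding and extends to asymmetric games.

\section{Related Work}
Three lines of research are close to this one.

{\bf Tolls and Refunds.} Tolls can enforce the flow of minimum total latency for heterogeneous users \cite{CDR,FJM}. Marginal cost tolls weighted by the value of time support the flow of minimum monetary cost \cite{YH}. Refunds that leave every user better off are studied in \cite{Eliasson,GY}, and equity-aware toll design in \cite{Mahesh}. The closest papers are \cite{GKMPP}, whose cost function and income update we use, and \cite{Jalota}, whose efficiency objective we use. Both measure the effect of one update of incomes.

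{\bf Redistribution under Private Information.} That incentive constraints limit redistribution goes back to Mirrlees \cite{Mirrlees}. Prices are compared with rationing in \cite{Weitzman,Condorelli,DKA}, and waiting is used to target transfers in \cite{NZ}. These works evaluate static welfare. Our first lemma rests on the standard envelope argument \cite{Mirrlees,Myerson}. The nearest conceptual precedent is the immiseration theorem of Atkeson and Lucas \cite{AL}, in which efficient insurance against recurring private shocks makes inequality grow without bound. It works through history-dependent contracts and accumulated luck, and our model has neither.

{\bf Wealth Condensation.} Oligarchy appears in random exchange models \cite{BM,Boghosian}, and diverging inequality appears in production economies under proportional dynamics \cite{BMN}. Each of these results analyzes a specified dynamics. Ours must hold against a designer who chooses the dynamics, adaptively, in order to prevent that outcome.

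\section{Model Description}
A continuum of agents plays a congestion game repeatedly. Integrals without limits are over $(0,1)$.

\paragraph{Congestion game.}
There is a finite set of edges and a finite set of paths, common to all agents. Each latency function $\ell_e:[0,1]\to[0,\infty)$ is continuously differentiable. It is either constant or {\em congestible}, meaning that $\ell_e'>0$ on $(0,1]$. All polynomials with nonnegative coefficients qualify. We choose the unit of time so that $\sum_{e\in P}\ell_e(1)\le1$ for all paths $P$.

A {\em flow} $F$ measurably assigns a lottery over paths to each type $x\in(0,1)$. It induces loads $c_e$, path latencies $\ell_P=\sum_{e\in P}\ell_e(c_e)$, and an expected latency $\ell^F(x)$ for type $x$. Let $L^*=\min_F\int\ell^F$. The game is {\em nontrivial} if $L^*<\sum_{e\in P}\ell_e(1)$ for every $P$, that is, if sending everybody along one path does not minimize total latency.

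\paragraph{Income.}
Type $x$ has income $q(x)>0$. The quantile function $q$ is integrable and locally absolutely continuous, with $q'>0$. Let $\mu=\int q$ be the mean, $m=q(0^+)$ the {\em floor}, and $N=\mu-m$. We write
\[
T(x)=\int_x^1(1-t)q'(t)\,dt,\qquad \pi(x)=\frac{(1-x)q'(x)}{N},\qquad \rho(x)=(1-x)^2q'(x).
\]
Thus $T(x)$ is the total income in excess of $q(x)$, and $\pi$ is a probability density.

The initial distribution $q_0$ is {\em regular} if it is continuously differentiable and
\[
h=\limsup_{x\to1}h(x)<\infty,\qquad\text{where}\quad h(x)=\frac1{1-x}\int_x^1\ln\frac{\rho_0(x)}{\rho_0(t)}\,dt .
\]
We say that $q_0$ has {\em tail index} $\xi<1$ if $q_0'(1-s)$ is regularly varying at $s=0$ with exponent $-1-\xi$. Then $h=1-\xi$, by Potter's bounds \cite{BGT} and dominated convergence. Hence $h=2$ for $q_0(x)=x^\beta$, $h=1$ for exponential, gamma and lognormal incomes, and $h=1-1/a$ for Pareto incomes with exponent $a>1$. Adding a constant to all incomes does not change $h$.

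\paragraph{Gini coefficient.}
The Lorenz curve is $L_q(x)=\frac1\mu\int_0^xq$, and $G(q)=1-2\int L_q$. By Fubini's theorem,
\begin{equation}\label{eq:gini}
G(q)=\frac1\mu\int x(1-x)q'(x)\,dx=\frac{H}{1+m/N},\qquad\text{where}\quad H=\int x\,\pi(x)\,dx=G(q-m).
\end{equation}

\paragraph{Mechanisms.}
The designer knows $q$ but not who is who, so everybody faces the same menu. We identify a {\em mechanism} with the equilibrium that is played. It consists of a flow $F$, travel times $d(x)\in[\ell^F(x),1]$, which may include imposed waiting, and integrable net payments $p(x)$ of either sign, such that
\begin{equation}\tag{IC}\label{eq:ic}
q(x)d(x)+p(x)\le q(x)d(t)+p(t)\qquad\text{for all }x,t .
\end{equation}
Participation may be compulsory. As in the canonical model of \cite{GKMPP}, the new income is
\[
\hat q(x)=q(x)-\alpha\big(q(x)d(x)+p(x)\big)=q(x)v(x)-\alpha p(x),\qquad v=1-\alpha d,
\]
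where $\alpha\in(0,1)$ measures the stakes. We require $\hat q\ge0$, and we set $\theta=1/(1-\alpha)$ and $\bar v=\int v$. A mechanism is {\em self-financing} if $\int p\ge0$.

\paragraph{Efficiency.}
Let $\OPT(q)=\min_F\int q\,\ell^F$, and note that $\OPT(q)\le\mu$. Because money is transferable, a budget-balanced outcome is Pareto optimal exactly when $\int qd=\OPT(q)$. The {\em price of anarchy} of a mechanism is $\int qd/\OPT(q)$. A mechanism is {\em $\delta$-optimal} if
\[
\int qd\le(1+\delta)\OPT(q)\qquad\text{and}\qquad\int p\ge-\delta\mu .
\]

\paragraph{Policies.}
A {\em policy} is a sequence of mechanisms, the $n$-th designed for $q_n$, with $q_{n+1}=\hat q_n$. A subscript $n$ on any quantity refers to round $n\ge0$. A round stands for many trips, so incomes are updated by expected cost. Menus do not depend on individual histories, so a far-sighted agent also chooses according to \eqref{eq:ic}. The model is scale invariant, and common growth of all incomes between rounds would change nothing.

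Without \eqref{eq:ic} there is no conflict between efficiency and equality. An optimal flow with payments $p=q\cdot(\OPT(q)/\mu-\ell^F)$ balances the budget and makes $\hat q$ proportional to $q$.

\section{Optimal Mechanisms Lead to Oligarchy}\label{sec:main}

\begin{theorem}\label{thm:main}
{\bf The Oligarchy Theorem.} Fix a nontrivial symmetric congestion game, $\alpha\in(0,1)$, and a regular initial distribution. For every $\eps>0$ there is $\delta>0$ with the following property. If a policy is self-financing before some round $n_0\ge0$ and $\delta$-optimal from round $n_0$ on, then
\[
\liminf_{n\to\infty}G(q_n)\ge1-\eps .
\]
In particular, under any self-financing policy whose price of anarchy tends to $1$, the Gini coefficient tends to $1$.
\end{theorem}

By \eqref{eq:gini} we must show that $H$ becomes close to $1$ and $m/N$ close to $0$. There are five steps. Incentives make $H$ nondecreasing, so refunds can help only through the floor (Lemma~\ref{lem:round}). All the refunds of any policy, compounded, raise the floor by at most a constant multiple of $N$ (Lemma~\ref{lem:refund}); this is the main estimate. Optimal flows always exploit differences in income (Lemma~\ref{lem:sort}). Near-optimal mechanisms eventually collect very little, so the floor sinks (Lemma~\ref{lem:floor}). Once it has sunk, $H$ cannot stall below $1-\eps$ (Lemma~\ref{lem:stall}).

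For one round, define
\[
R=\int q'(x)\int_x^1\big(v(t)-v(x)\big)\,dt\,dx,\qquad \gamma=\frac{\Cov(q,v)}{N}.
\]
Covariances are taken under the uniform density unless a subscript says otherwise. The quantity $R$ is the contribution of the refunds to the floor.

\begin{lemma}\label{lem:round}
In every mechanism, $v$ is nondecreasing and $\hat q$ is locally absolutely continuous with $\hat q'=vq'$. Moreover:
\begin{enumerate}
\item[(a)] $\hat N=N\int\pi v$, \ $\hat T(y)/\hat N\ge T(y)/N$ for all $y$, \ and \ $\hat H-H\ge\Cov_\pi(x,v)\ge0$.
\item[(b)] $\int qv=\bar vm+R+\hat N$, \ $\hat m=\bar vm+R-\alpha\int p$, \ and \ $\hat N+R=(\bar v+\gamma)N$.
\item[(c)] $\Cov(q,f)\ge\mu\,G(q)\int(2x-1)f(x)\,dx\ge0$ for every bounded nondecreasing $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x<t$, the two constraints \eqref{eq:ic} between $x$ and $t$ give
\[
v(x)\big(q(t)-q(x)\big)\le\hat q(t)-\hat q(x)\le v(t)\big(q(t)-q(x)\big),
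\]
which proves the first claim. So $\hat N=N\int\pi v$ and $\hat\pi=v\pi/\int\pi v$. The mean of a nondecreasing function $f$ under $\hat\pi$ therefore exceeds its mean under $\pi$ by $\Cov_\pi(f,v)/\int\pi v\ge\Cov_\pi(f,v)\ge0$. This gives (a).

By Fubini's theorem, $\int(q-m)v=\int q'(x)\int_x^1v(t)\,dt\,dx=R+\hat N$. The same integral equals $\bar vN+\Cov(q,v)$. Together with $\hat m+\hat N=\int qv-\alpha\int p$, this gives (b).

For (c), use Hoeffding's formula $\Cov(q,f)=\iint(\min(x,t)-xt)\,dq(x)\,df(t)$. The kernel is at least $x(1-x)\,t(1-t)$, and $\int t(1-t)\,df(t)=\int(2t-1)f(t)\,dt$. \qed
\end{proof}

Along a policy we thus have $q_n'=V_nq_0'$, where $V_n=\prod_{k<n}v_k$ is nondecreasing in $x$. Also $N_k/\theta\le N_{k+1}\le N_k$. Define $M_0=m_0$ and $M_{k+1}=\bar v_kM_k+R_k$. This is the floor that exact budget balance would give, so $m_n\le M_n$ if the first $n$ mechanisms are self-financing. With
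\[
U_n=\prod_{k<n}\bar v_k,\qquad \omega_{k,n}=\frac{U_n}{U_k}\cdot\frac{N_k}{N_n},
\]
the recursion unrolls to
\begin{equation}\label{eq:unroll}
\frac{M_n}{N_n}=\omega_{0,n}\frac{m_0}{N_0}+\sum_{k<n}\omega_{k+1,n}\frac{R_k}{N_{k+1}} .
\end{equation}
Given $h'>h$, call $y<1$ {\em admissible} if $\theta(1-y)\le1$ and $h(x)\le h'$ for all $x\ge y$. Every $y$ close enough to $1$ is admissible. Split $R_k=R_k^-+R_k^+$ according to whether $x<y$ or $x>y$ in the outer integral.

\begin{lemma}\label{lem:refund}
For every policy, every $h'>h$ and every admissible $y$:
\begin{enumerate}
\item[(a)] $\rho_n(x)\le e^{h'}N_n$ for all $x\ge y$.
\item[(b)] $\sum_{k\ge0}R_k^-/N_{k+1}$ is bounded by a constant depending only on $q_0$, $\alpha$ and $y$.
\item[(c)] $\displaystyle\sum_{k<n}\omega_{k+1,n}\frac{R_k^+}{N_{k+1}}\le\frac{e^{\theta(1-y)h'}-1}{1-y}\cdot\frac{T_n(y)}{N_n}$.
\item[(d)] There is a constant $C$, depending only on $q_0$ and $\alpha$, such that for all $k\le n$,
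\[
M_n+N_n\le CN_n\qquad\text{and}\qquad\omega_{k,n}\le C\prod_{k\le j<n}(1+\gamma_j/C)^{-1}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let
\[
b_n(x)=\frac1{1-x}\int_x^1\ln\frac{V_n(t)}{V_n(x)}\,dt\ \ge0 .
\]
This is the accumulated advantage over $x$ of the types above $x$. Since $\rho_n=V_n\rho_0$, Jensen's inequality gives, for $x\ge y$,
\begin{equation}\label{eq:jensen}
\rho_n(x)\,e^{b_n(x)-h(x)}=\exp\Big(\frac1{1-x}\int_x^1\ln\rho_n\Big)\le\frac1{1-x}\int_x^1\rho_n\le T_n(x).
\end{equation}
This proves (a).

(b) Fix $x<y$ and $t>x$, and let $W_k=V_k(t)/V_k(x)$. Then $W_0=1$ and $1\le W_{k+1}/W_k\le\theta$. Since $V_k$ is nondecreasing, $N_k\ge V_k(x)T_0(y)$ and $N_k\ge V_k(t)T_0(t)$. Hence $V_k(x)/N_k\le\phi(W_k)$ for the nonincreasing function
\[
\phi(W)=\min\Big\{\frac1{T_0(y)},\ \frac1{W\,T_0(t)}\Big\}.
\]
Using $r-1\le\theta\ln r$ for $r\in[1,\theta]$, we get
\begin{align*}
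\sum_k\frac{V_k(x)\big(v_k(t)-v_k(x)\big)}{N_{k+1}}
&=\sum_k\frac{V_{k+1}(x)}{N_{k+1}}\Big(\frac{W_{k+1}}{W_k}-1\Big)\\
&\le\theta\int_1^\infty\phi(W)\frac{dW}W\le\frac{\theta}{T_0(y)}\Big(1+\ln^+\frac{T_0(y)}{T_0(t)}\Big).
\end{align*}
Multiply by $q_0'(x)$ and integrate over $t$ and $x$. The result is finite: by \eqref{eq:jensen} we have $\ln T_0\ge\ln\rho_0-h'$ on $[y,1)$, and $\int_y^1\ln\rho_0>-\infty$ because $h(y)\le h'$.

(c) Divide the first inequality in \eqref{eq:jensen} by $1-x$ and integrate:
\[
\int_y^1(1-x)q_n'\,e^{b_n}\,dx\le e^{h'}\int_y^1\frac1{(1-x)^2}\int_x^1\rho_n(t)\,dt\,dx\le e^{h'}\int_y^1\frac{\rho_n(t)}{1-t}\,dt=e^{h'}T_n(y).
\]
(In particular $h\ge0$.) Let $\eta=\theta(1-y)\le1$. By concavity of $r\mapsto r^\eta$,
\begin{equation}\label{eq:moment}
\int_y^1(1-x)q_n'\,e^{\eta b_n}\,dx\le e^{\eta h'}T_n(y).
\end{equation}
Now put $\beta_k(x)=\int_x^1\big(v_k(t)/v_k(x)-1\big)dt$. Then
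\[
R_k^+=\int_y^1\beta_kq_{k+1}',\qquad \bar v_k\le v_k(x)\big(1+\beta_k(x)\big),\qquad \sum_{k<n}\beta_k(x)\le\theta(1-x)b_n(x).
\]
The middle inequality holds because $v_k$ is nondecreasing, and it implies
\begin{equation}\label{eq:compound}
\frac{U_n}{U_k}\,q_k'(x)\le q_n'(x)\prod_{k\le j<n}\big(1+\beta_j(x)\big).
\end{equation}
The compounded refunds therefore telescope:
\begin{align*}
\sum_{k<n}\frac{U_n}{U_{k+1}}R_k^+
&\le\int_y^1q_n'\sum_{k<n}\beta_k\prod_{k<j<n}(1+\beta_j)\,dx
=\int_y^1q_n'\Big(\prod_{k<n}(1+\beta_k)-1\Big)dx\\
&\le\int_y^1q_n'\big(e^{\theta(1-x)b_n}-1\big)dx
\le\int_y^1q_n'\,\frac{1-x}{1-y}\big(e^{\eta b_n}-1\big)dx .
\end{align*}
The last step is convexity of the exponential. Apply \eqref{eq:moment} and divide by $N_n$.

(d) Fix $h'=h+1$ and one admissible $y$. For $x\ge y$ the product in \eqref{eq:compound} is at most $e^{\eta b_n(x)}$. Multiply \eqref{eq:compound} by $1-x$, integrate over $(y,1)$ and use \eqref{eq:moment}. This gives $(U_n/U_k)T_k(y)\le e^{\eta h'}N_n$. As $T_k(y)/N_k\ge T_0(y)/N_0$, all the weights $\omega_{k,n}$ are at most $e^{\eta h'}N_0/T_0(y)$. Now \eqref{eq:unroll}, (b) and (c) give $M_n+N_n\le CN_n$. By Lemma~\ref{lem:round}(b) and $\bar v_j\le1$,
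\[
M_{j+1}+N_{j+1}=\bar v_j(M_j+N_j)+\gamma_jN_j\ge\bar v_j(M_j+N_j)(1+\gamma_j/C).
\]
So $CN_n/U_n\ge(N_k/U_k)\prod_{k\le j<n}(1+\gamma_j/C)$, which is the second claim. \qed
\end{proof}

Nothing so far has used the network. The next lemma does, and it must also cover limits of income distributions. Call an integrable continuous function $z$ on $(0,1)$ {\em graded} if, for some $x^*\in[0,1)$, it vanishes on $(0,x^*]$ and is positive and strictly increasing on $J=(x^*,1)$. Part (a) below is the known marginal cost principle \cite{YH}.

\begin{lemma}\label{lem:sort}
Let the game be nontrivial and let $z$ be graded.
\begin{enumerate}
\item[(a)] An optimal flow for $z$ exists. Given one, let $w_e$ be the total income travelling on $e$, and let $\tau_P=\sum_{e\in P}w_e\ell_e'(c_e)$. Almost every type $x$ uses only paths that minimize $z(x)\ell_P+\tau_P$. On $J$, the latency $\ell^F$ agrees almost everywhere with a nonincreasing step function.
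\item[(b)] No optimal flow for $z$ has $\ell^F$ constant almost everywhere on $J$.
\item[(c)] For each $G_*\in(0,1)$ there is $\delta_*>0$ such that $G(q)\ge G_*$ implies $\OPT(q)\le(L^*-\delta_*)\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Flows form a convex, weak* compact set, on which $c_e$ and $w_e$ are continuous and linear. The objective $\sum_ew_e\ell_e(c_e)$ is continuously differentiable in $(c,w)$. So an optimum exists, and it minimizes the linearized objective, which charges type $x$ the amount $z(x)\ell_P+\tau_P$ for path $P$. The function $s\mapsto\min_P(s\ell_P+\tau_P)$ is concave and piecewise linear. Away from its finitely many kinks, $\ell^F(x)$ is its slope at $z(x)$.

(b) Suppose that $\ell^F=d^*$ on $J$, and let $S$ be the set of paths used by a positive mass of $J$. By the proof of (a), all paths in $S$ have latency $d^*$. Reassigning the types of $J$ among these paths, with the same mass on each path, therefore yields another optimal flow. By (a), in every such flow all paths in $S$ have the same toll.

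Start from the reassignment in which all of $J$ uses the same lottery, and take $P,P'\in S$. Shift a little probability from $P'$ to $P$ in the upper half of $J$, and the same amount back in the lower half. For some $s>0$, this raises $w_e$ by $s$ on $P\setminus P'$ and lowers it by $s$ on $P'\setminus P$. So $\tau_P-\tau_{P'}$ changes by $s\sum_{e\in P\triangle P'}\ell_e'(c_e)$. This must be zero, and these edges have positive load. Hence all paths in $S$ have the same set $E^*$ of congestible edges.

We claim that $c_e=1$ on $E^*$. This is clear if $x^*=0$. If $x^*>0$, then types of arbitrarily small positive income use $S$, so the paths in $S$ have the smallest toll of all paths. Only the edges of $E^*$ carry a toll, since other congestible edges carry no income. Each edge of $E^*$ carries a positive toll. So every path contains $E^*$, and the claim follows.

Thus $d^*=\sum_{e\in P}\ell_e(1)>L^*$ for $P\in S$. But giving all types the same lottery, with the path masses that attain $L^*$, costs $L^*\int z<d^*\int z$. This is a contradiction.

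(c) Let $z(x)=1+G_*(2x-1)$. The common lottery costs $L^*$ and is not optimal by (b), so $\delta_*=L^*-\OPT(z)>0$. Let $F$ be optimal for $z$. Lemma~\ref{lem:round}(c) with $f=-\ell^F$ gives $\frac1\mu\int q\,\ell^F\le\int z\,\ell^F=L^*-\delta_*$. \qed
\end{proof}

By (a), the tolls $\tau$ with equal refunds form a $0$-optimal mechanism in every round. So policies as in Theorem~\ref{thm:main} exist.

\begin{lemma}\label{lem:floor}
There are $K$ and $\delta_1>0$, depending only on the game, $\alpha$ and $q_0$, such that every policy as in Theorem~\ref{thm:main} with $0<\delta\le\delta_1$ satisfies
\[
\limsup_n R_n/N_n\le K\sqrt\delta\qquad\text{and}\qquad\limsup_n m_n/N_n\le K\sqrt\delta .
\]
\end{lemma}
\begin{proof}
{\em Inequality never vanishes.} Take $C$ from Lemma~\ref{lem:refund}(d), and take $\delta_*$ from Lemma~\ref{lem:sort}(c) with $G_*=H_0/(2C)$. Assume $\delta\le\min\{\delta_*/2,1/4\}$. If $k\ge n_0$ and $\mu_k\le2CN_k$, then $G(q_k)\ge G_*$ by \eqref{eq:gini}. Since $\int d_k\ge L^*$, it follows that
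\[
\gamma_k\ge\frac{\Cov(q_k,v_k)}{\mu_k}=\alpha\Big(\int d_k-\frac1{\mu_k}\int q_kd_k\Big)\ge\alpha(\delta_*-\delta)\ge\frac{\alpha\delta_*}2 .
\]
Let $\lambda=(1+\alpha\delta_*/(2C))^{-1}<1$. Lemma~\ref{lem:round}(b) gives
\begin{equation}\label{eq:deficit}
\frac{m_n}{N_n}\le\frac{M_n}{N_n}+\delta\sum_{n_0\le k<n}\omega_{k+1,n}\frac{\mu_k}{N_{k+1}} .
\end{equation}
Suppose that $\mu_k\le2CN_k$ for all $k<n$. By Lemma~\ref{lem:refund}(d), the last term of \eqref{eq:deficit} is at most $2C^2\theta\delta/(1-\lambda)$. For small $\delta$ this is at most $C$, and then $\mu_n\le2CN_n$. By induction this bound holds for all $n$. Consequently
\begin{equation}\label{eq:geometric}
\omega_{k,n}\le C\lambda^{\,n-\max(k,n_0)}\qquad\text{for }n\ge\max(k,n_0).
\end{equation}

{\em Little is collected at the top.} Let $h'=h+1$ and let $y$ be admissible. Consider one round $n\ge n_0$, and drop its subscript. Let $u(x)=d(x)-\min_P\ell_P$, a nonincreasing function with values in $[0,1]$. Moving all types above $y$ to the fastest path changes each load by at most $1-y$. It changes each path latency by at most $K_0(1-y)$, where $K_0=\sum_e\max\ell_e'$. Comparing the mechanism with this flow gives
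\[
\int_y^1qu\le\big(\delta+K_0(1-y)\big)\mu .
\]
For $t>x$ we have $v(t)-v(x)\le u(x)$, so $R^+\le\int_y^1(1-x)q'(x)u(x)\,dx$. Put $s=\sqrt\delta\le1/2$ and $x_s=x+s(1-x)$. Monotonicity gives $s(1-x)u(x_s)\le\int_x^1u$. Hence
\[
R^+\le\frac1s\int_y^1q'(x)\int_x^1u(t)\,dt\,dx+\int_y^1\rho(x)\big(u(x)-u(x_s)\big)\frac{dx}{1-x}.
\]
The first term is at most $\frac1s\int_y^1qu$. The map $x\mapsto x_s$ preserves the measure $dx/(1-x)$, so
\[
\int_y^1\big(u(x)-u(x_s)\big)\frac{dx}{1-x}\le\int_y^{y_s}\frac{dx}{1-x}=\ln\frac1{1-s}\le2s .
\]
By Lemma~\ref{lem:refund}(a), the second term is therefore at most $2se^{h'}N$. By Lemma~\ref{lem:refund}(b), $R_n^-/N_n\to0$. Letting first $n\to\infty$ and then $y\to1$, we obtain
\[
\limsup_nR_n/N_n\le(2C+2e^{h'})\sqrt\delta .
\]

{\em The floor sinks.} Insert \eqref{eq:unroll} and \eqref{eq:geometric} into \eqref{eq:deficit}. This gives
\[
\limsup_n\frac{m_n}{N_n}\le\frac{C\theta}{1-\lambda}\Big(\limsup_n\frac{R_n}{N_n}+2C\delta\Big),
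\]
which is $O(\sqrt\delta)$. \qed
\end{proof}

\begin{lemma}\label{lem:stall}
Fix a nontrivial game, $\alpha$ and $q_0$. For every $\eps>0$ there is $\delta_2>0$ such that the following holds. Let $q'/q_0'$ be nondecreasing, $H\le1-\eps$ and $m\le\delta_2N$. Then every $\delta_2$-optimal mechanism for $q$ with $R\le\delta_2N$ has $\hat H\ge H+\delta_2$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples, indexed by $j\ge1$, with $\delta_2\to0$. We construct from it a flow that contradicts Lemma~\ref{lem:sort}(b).

{\em The limit distribution.} The functions $Y_j=q_j'/(N_jq_0')$ are nondecreasing and satisfy $Y_j\le1/T_0$. By Helly's selection theorem and weak* compactness, we may assume that $Y_j\to Y$ and $d_j\to d$ pointwise, and that $F_j\to F$ weak*. Since $m_j/N_j\to0$, the functions $q_j/\mu_j$ converge to $z(x)=\int_0^xYq_0'$, uniformly on $(0,y]$ for each $y<1$. By Fatou's lemma, $\int z\le1$.

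Because $H_j\le1-\eps$, the density $\pi_j$ gives mass at least $\eps/2$ to $(0,1-\eps/2]$. So $Y$ is not identically zero. Thus $z$ is graded, with $x^*=\inf\{x:Y(x)>0\}$, and $\pi_j$ has a positive pointwise limit on $J$.

{\em Travel times are equal on $J$.} By Lemma~\ref{lem:round}(a),
\begin{equation}\label{eq:cov}
\Cov_{\pi_j}(x,v_j)=\alpha\iint_{x<t}(t-x)\big(d_j(x)-d_j(t)\big)\pi_j(x)\pi_j(t)\,dx\,dt\longrightarrow0 .
\end{equation}
By Fatou's lemma and monotonicity, $d$ equals a constant $d^*$ on $J$.

Some income may escape to $x=1$ in the limit, and we check that it does not travel faster. Fix $x^*<a<y<1$ and restrict \eqref{eq:cov} to $x<a$ and $t>y$. There $d_j(x)\ge d_j(y)$, and $\int_0^a\pi_j$ has a positive limit. Hence $\int_y^1(d_j(y)-d_j(t))\pi_j(t)\,dt\to0$, and so $\liminf\int\pi_jd_j\ge d^*$. The first identity of Lemma~\ref{lem:round}(b), with $m_j/N_j\to0$ and $R_j/N_j\to0$, shows that $\frac1{\mu_j}\int q_jd_j-\int\pi_jd_j\to0$. Near-optimality now gives
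\[
\liminf_j\OPT(q_j)/\mu_j\ge d^* .
\]

{\em The limit flow is optimal.} Let $\ell^\circ$ be the latency function of an optimal flow for $z$, and let $d^\circ=\OPT(z)/\int z$ be its $z$-weighted mean. By Lemma~\ref{lem:sort}(a), $\ell^\circ\le d^\circ$ on $(y,1)$ for $y$ close to $1$. For such $y$,
\[
\frac{\OPT(q_j)}{\mu_j}\le d^\circ+\int_0^y\frac{q_j}{\mu_j}(\ell^\circ-d^\circ)\ \longrightarrow\ d^\circ+\int_0^yz\,(\ell^\circ-d^\circ).
\]
Letting $y\to1$ gives $d^*\le d^\circ$. On the other hand, the loads of $F_j$ converge to those of $F$, so $\ell^{F_j}\to\ell^F$ weak*. Since $\ell^{F_j}\le d_j$, we get $\ell^F\le d^*\le d^\circ$ almost everywhere on $J$. Hence $F$ is optimal for $z$, and $\ell^F=d^\circ$ almost everywhere on $J$. This contradicts Lemma~\ref{lem:sort}(b). \qed
\end{proof}

It remains to assemble the pieces.

\begin{proof}[of the Oligarchy Theorem]
Take $\delta_2\le\eps$ from Lemma~\ref{lem:stall}. Choose $\delta\le\min\{\delta_1,\delta_2\}$ with $K\sqrt\delta<\delta_2$. By Lemma~\ref{lem:floor}, all late rounds have $m_n\le\delta_2N_n$ and $R_n\le\delta_2N_n$. In those rounds $H_n$ grows by at least $\delta_2$ whenever $H_n\le1-\eps$. It never decreases, so eventually $H_n>1-\eps$. By \eqref{eq:gini}, eventually $G(q_n)\ge(1-\eps)/(1+\eps)\ge1-2\eps$. Replacing $\eps$ by $\eps/2$ proves the first claim. The second follows because $\delta$ does not depend on $n_0$. \qed
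\end{proof}

Since $1-G(q)\ge2(1-x)L_q(x)$, the conclusion $G(q_n)\to1$ means that the share of the poorest fraction $x$ tends to zero for every $x<1$.

\paragraph{Outside redistribution.}
Suppose that another authority can see incomes, takes a fraction $\chi$ of each in every round, and returns the proceeds equally. Up to rescaling, this is an equal subsidy of $\chi\hat\mu/(1-\chi)$ per head. Theorem~\ref{thm:main} allows small deficits, so it covers all sufficiently small $\chi$.

\section{The Inequality Barrier}\label{sec:barrier}
A designer might give up on optimality and use prices only a little. How much equality does that preserve? Define the {\em gain} and the {\em spread} of a mechanism by
\[
g=\frac{\Cov(q,v)}\mu,\qquad\sigma=\frac12\iint|v(x)-v(t)|\,dx\,dt=\int(2x-1)v(x)\,dx .
\]
The gain is the fraction of total income saved, compared with handing out the same travel times by lottery. The spread measures how much travel times differ. In this section the game may change arbitrarily between rounds and need not be nontrivial.

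\begin{theorem}\label{thm:barrier}
Let $q_0$ be regular. Under every self-financing policy, either $\sum_n(g_n+\sigma_n)<\infty$, or
\[
\liminf_{n\to\infty}G(q_n)\ge\min\Big\{G(q_0-m_0),\ \frac{1-\alpha}{1-\alpha+h}\Big\}.
\]
Conversely, suppose that $q_0$ has a tail index. For every $\alpha$ and every $\eps>0$, some policy of tolls with equal refunds on two links has $\sum_ng_n=\infty$ and
\[
\limsup_{n\to\infty}G(q_n)\le\min\Big\{G(q_0-m_0),\ \frac1{1+h}\Big\}+\eps .
\]
\end{theorem}

The two bounds meet as $\alpha\to0$. For exponential incomes shifted by any constant, their common value is $1/2$, although the initial Gini coefficient can be arbitrarily small. For Pareto incomes with exponent $a$, it is $a/(2a-1)=(1+G(q_0))/2$.

\begin{proof}
We have $\gamma_n\ge g_n$, and $\gamma_n\ge H_n\sigma_n\ge H_0\sigma_n$ by Lemma~\ref{lem:round}. So if the series diverges, then $\sum\gamma_n=\infty$. By Lemma~\ref{lem:refund}(d), the weights $\omega_{k,n}$ are then bounded and tend to $0$ for each fixed $k$. Define
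\[
\kappa=\lim_{y\to1}\ \lim_{n\to\infty}\frac{T_n(y)}{N_n}\in[0,1].
\]
Both limits exist by monotonicity. In \eqref{eq:unroll}, the term with $m_0$ tends to zero. So does the contribution of the $R_k^-$, by Lemma~\ref{lem:refund}(b) and dominated convergence. Bound the rest by Lemma~\ref{lem:refund}(c), and let $y\to1$ and $h'\to h$. We obtain
\begin{equation}\label{eq:kappa}
\limsup_nm_n/N_n\le\theta h\kappa .
\end{equation}
Since $\pi_n/\pi_0$ is nondecreasing, the conditional mean of $x$ given $x<y$ is at least as large under $\pi_n$ as under $\pi_0$. Therefore
\[
H_n\ge y\,\frac{T_n(y)}{N_n}+\Big(1-\frac{T_n(y)}{N_n}\Big)\,\mathbb E_{\pi_0}[x\mid x<y],
\]
and $\lim H_n\ge\kappa+(1-\kappa)H_0$. By \eqref{eq:gini},
\[
\liminf_nG(q_n)\ge\frac{\kappa+(1-\kappa)H_0}{\kappa(1+\theta h)+(1-\kappa)}\ge\min\Big\{H_0,\frac1{1+\theta h}\Big\}.
\]
This is the lower bound. For the converse, Section~\ref{sec:pigou} gives policies that approach $H_0$, and Appendix~\ref{app} gives policies that approach $1/(1+h)$. \qed
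\end{proof}

Inequality \eqref{eq:kappa} explains the barrier. The number $\kappa$ is the share of above-floor income that ends up with a vanishing elite. Under sustained pricing, the floor can remain a positive fraction of the mean only if such an elite exists to pay for it.

\section{Computing the Dynamics in Pigou}\label{sec:pigou}
Consider two parallel links. In every round, toll the faster link so that exactly the types above a fixed $y$ use it, and refund the revenue equally. Then $v$ takes a value $v_-$ below $y$ and a value $v_+>v_-$ above $y$. Type $y$ is indifferent, so the toll satisfies $\alpha\tau=(v_+-v_-)q(y)$. The refund is $(1-y)\tau$, and hence $\hat q(y)=\bar v\,q(y)$. By Lemma~\ref{lem:round},
\[
q_n(x)=\bar v^{\,n}q_0(y)+v(x)^n\big(q_0(x)-q_0(y)\big).
\]
Since $\bar v<v_+$, the functions $q_n/v_+^n$ converge in $L^1$ to $(q_0-q_0(y))^+$. Therefore $g_n\to v_+-\bar v>0$ and $G(q_n)\to G\big((q_0-q_0(y))^+\big)$. As $y\to0$, this limit tends to $G(q_0-m_0)$, as required in Theorem~\ref{thm:barrier}.

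In Pigou's network, the toll that minimizes total latency has $y=1/2$, $v_-=1-\alpha$ and $v_+=1-\alpha/2$. For $q_0(x)=m_0+x$, formula \eqref{eq:gini} gives
\[
G(q_n)=\frac23\cdot\frac{v_+^n+v_-^n}{(4+8m_0)\,\bar v^{\,n}+v_+^n-v_-^n}\ \longrightarrow\ \frac23 .
\]
For $m_0=0$ and $\alpha\to0$ with $s=\alpha n/4$ fixed, this becomes $\frac23\cosh s/(2+\sinh s)$. It starts at $1/3$, falls to $2/(3\sqrt5)\approx0.298$, and then rises. So with refunds, the first-order iniquity index of \cite{GKMPP} can be negative for a policy that eventually doubles the Gini coefficient.

\section{When Refunds Fail in a Single Round}\label{sec:one}
For some distributions there is not even a temporary improvement.

\begin{theorem}\label{thm:one}
The following are equivalent for an income distribution $q$.
\begin{enumerate}
\item[(i)] Every self-financing mechanism, in every game, satisfies $L_{\hat q}\le L_q$ everywhere.
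\item[(ii)] $m>0$, and $\displaystyle\frac1{(1-x)q(x)}\int_x^1q\ \ge\ \frac\mu m$ for all $x$.
\end{enumerate}
In this case $G(\hat q)>G(q)$ unless $d$ is constant and $p$ is identically zero. Every Pareto distribution satisfies (ii) with equality.
\end{theorem}
\begin{proof}
By \eqref{eq:ic}, $\hat q(x)=\sup_t\big(q(x)v(t)-\alpha p(t)\big)$ is a convex function of $q(x)$. So $D=\hat q/\hat\mu-q/\mu$ is a convex function of income, and $\int D=0$. If $D(0^+)\le0$, then $D$ stays positive once it becomes positive, and so $L_{\hat q}(x)-L_q(x)=\int_0^xD\le0$. If $D(0^+)>0$, this inequality fails near $0$. Hence $L_{\hat q}\le L_q$ if and only if $\hat mN\le m\hat N$.

By Lemma~\ref{lem:round}(b), it suffices for this that
\[
(\bar vm+R)\,N\le m\hat N,
\]
and under exact budget balance this is also necessary. Both sides are linear in $v$, and they agree for constant $v$. Every nondecreasing $v$ is, almost everywhere, a constant plus a nonnegative mixture of steps $\mathbf 1_{(x,1)}$. Each single step arises from a toll on two links. For this step the inequality reads $(1-x)q(x)N\le mT(x)$. Since $\int_x^1q=(1-x)q(x)+T(x)$, this is (ii).

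If (i) holds and $G(\hat q)=G(q)$, then the two Lorenz curves coincide and $\hat q$ is a multiple of $q$. Then $v$ is constant and $p=0$. Finally, for $q(x)=m(1-x)^{-1/a}$ both sides of (ii) equal $a/(a-1)$. \qed
\end{proof}

\paragraph{The asymmetric case.}
Let agents also differ in their source--destination pair, and suppose that the pair is independent of income. The designer may observe pairs and move money between them. Average $d$ and $p$ over the pair at each income level. By independence, the averages satisfy \eqref{eq:ic} and the same budget constraint. The proof that (ii) implies (i) does not use the network, so it applies to them. The actual new incomes are a mean-preserving spread of the averaged ones, which can only lower the Lorenz curve further. Thus, for Pareto incomes, no self-financing mechanism in such a game can lower any inequality index that respects the Lorenz order.

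\section{Conclusion}
When incomes are private and the costs of a game compound, efficiency and redistribution cannot be handled separately. Optimal mechanisms take the Gini coefficient to one, and any sustained use of prices leaves it at or above the barrier of Theorem~\ref{thm:barrier}. The model also shows the ways out. A common lottery achieves minimum total latency and leaves the Lorenz curve unchanged, at the cost of Pareto optimality. Verifying incomes removes the conflict altogether.

Our long-run results assume anonymous menus, a value of time proportional to income, and no income shocks. It would be valuable to know what remains under mechanisms with memory, other income elasticities, or social mobility. In addition, the $\delta$ in Theorem~\ref{thm:main} comes from a compactness argument. The exact curve relating the long-run price of anarchy to the long-run Gini coefficient remains to be determined, even for Pigou's network.

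\appendix
\section{Appendix: Attaining the Barrier $1/(1+h)$}\label{app}
Let $q_0$ have tail index $\xi$, so that $h=1-\xi>0$. The policy sells a fast lane to an exponentially shrinking elite.

\paragraph{The policy.}
Fix $\lambda>h$ and $\Delta>0$ with $e^{-\lambda\Delta}\ge1-\alpha$. Take two links with constant latencies $0$ and $(1-e^{-\lambda\Delta})/\alpha$. In round $k$, toll the fast link so that exactly the types above $x_k=1-e^{-(k+1)\Delta}$ use it, and refund the revenue equally. Rescale all incomes by $e^{\lambda\Delta}$ after each round. Then $v_k=1$ below $x_k$ and $v_k=e^{\lambda\Delta}$ above it.

\paragraph{The floor.}
Let $Z_n=q_n-m_n$ and $x_{-1}=0$. The thresholds increase, so $Z_k(x_k)=Z_n(x_k)$ for $n\ge k$. Since $\bar v_k\ge1$, Lemma~\ref{lem:round}(b) gives
\[
m_{k+1}\ge m_k+(e^{\lambda\Delta}-1)(1-x_k)Z_k(x_k).
\]
Also $x_k-x_{k-1}=(e^\Delta-1)(1-x_k)$, and $Z_n$ is increasing. Summing over $k<n$, we get
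\begin{equation}\label{eq:wave}
m_n\ge\frac{e^{\lambda\Delta}-1}{e^\Delta-1}\,(N_n-E_n),\qquad\text{where}\quad E_n=\int_{x_{n-1}}^1Z_n .
\end{equation}

\paragraph{The remainder is small.}
Use the coordinate $s=-\ln(1-x)$. Write $r(s)=\rho_0(1-e^{-s})$ and $S=n\Delta$. Regular variation gives $r(S-t)/r(S)\to e^{ht}$ for each $t$. Karamata's theorem \cite{BGT} gives $\int_S^\infty r\sim r(S)/h$. By Fubini's theorem,
\[
N_n=\int_0^\infty V_n\,r\,ds,\qquad E_n=\int_0^\infty V_n\,r\,\min\{1,e^{s-S}\}\,ds,
\]
and by construction $e^{\lambda(\min(s,S)-\Delta)}\le V_n\le e^{\lambda\min(s,S)}$. Fatou's lemma yields
\begin{equation}\label{eq:fatou}
\liminf_n\frac{N_n}{e^{\lambda S}r(S)}\ge e^{-\lambda\Delta}\int_0^\infty e^{-(\lambda-h)t}\,dt=\frac{e^{-\lambda\Delta}}{\lambda-h}.
\end{equation}
For any $B>0$ and $S>B$ we have $E_n\le e^{-B}N_n+e^{\lambda S}\int_{S-B}^\infty r$. Therefore
\[
\limsup_n\frac{E_n}{N_n}\le e^{-B}+\frac{\lambda-h}h\,e^{\lambda\Delta+hB}.
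\]
Choose $B$ large, then $\lambda$ close to $h$, and then $\Delta$ small. By \eqref{eq:wave}, $\liminf m_n/N_n$ then exceeds any prescribed number below $h$. Since $G(q_n)\le1/(1+m_n/N_n)$, we can ensure that $\limsup G(q_n)\le1/(1+h)+\eps$.

\paragraph{The gains are not summable.}
Since $\lambda>h$, we have $e^{\lambda S}r(S)\to\infty$. So $\mu_n\ge N_n\to\infty$ by \eqref{eq:fatou}. Meanwhile $U_n=\prod_{k<n}\big(1+(e^{\lambda\Delta}-1)e^{-(k+1)\Delta}\big)$ stays bounded. Budget balance gives $\mu_n/U_n=\mu_0\prod_{k<n}(1+g_k/\bar v_k)$, and the ratios $g_k/\bar v_k$ are unaffected by the rescaling. Hence $\sum_kg_k=\infty$, which completes the proof of Theorem~\ref{thm:barrier}.

\end{document}
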